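# Small ball constants for multiparameter Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a Gaussian field stays within a narrow band is known, for the standard multiparameter Brownian motions, only up to constant factors in the exponent. For Lévy's fractional Brownian motion on $\mathbb R^N$ the exponent has order $\varepsilon^{-N/H}$. For the planar Brownian sheet it has order $\varepsilon^{-2}\log^3(1/\varepsilon)$, by a theorem of Talagrand. We prove that in both cases the normalized exponent converges. The result holds for every Hurst index, for every $N$ in the Lévy case, and on every bounded Jordan measurable set, where the limit is proportional to volume. For the sheet the proof uses subadditivity twice: once in space, and once along the area-preserving dilations of the plane. We characterize the limits variationally but do not evaluate them. They also determine the constants in Chung's laws of the iterated logarithm and the lower tail of the limiting bivariate Kolmogorov–Smirnov distribution.

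## 1. Introduction: The problem with small ball constants in several parameters

For Brownian motion $B$ on the unit interval, the chance of staying in a narrow band is classical:
$$-\log P\Big[\sup_{0\le t\le1}|B(t)|\le\varepsilon\Big]\sim\frac{\pi^2}{8}\,\varepsilon^{-2}\qquad(\varepsilon\downarrow0).$$
The number $\pi^2/8$ is called the *small ball constant*, and it reappears in the law of the iterated logarithm of Chung (1948). For most other Gaussian processes no formula is available. One then asks first for the order of the exponent, and second whether a constant exists at all, that is, whether the normalized exponent converges.

With several parameters there are two standard versions of fractional Brownian motion: Lévy's isotropic field $X$ and the sheet $W$, whose covariance is a product. For $X$ on $[0,1]^N$ and $W$ on $[0,1]^2$, with Hurst index $H$, the first question is settled:
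$$-\log P[\|X\|_\infty\le\varepsilon]\asymp\varepsilon^{-N/H},\qquad
-\log P[\|W\|_\infty\le\varepsilon]\asymp\varepsilon^{-1/H}\log^{1+1/H}(1/\varepsilon).\tag{1.1}$$
To our knowledge the second question has remained open for $X$ when $N\ge2$, and for $W$ even in the Brownian case $H=1/2$. This article answers it for both fields.

The sheet is the harder case because of the logarithm. Arguments that cut the domain into pieces and rescale them produce pure powers of $\varepsilon$. The logarithm has a different origin: rectangles of a given area come in many shapes, and about $\log(1/\varepsilon)$ dyadic shapes contribute equally. Our proposal is to treat the number of shapes as a second extensive variable. A block of $L$ consecutive shapes is allowed a band of width proportional to $L$. Its cost per unit area is then subadditive in $L$, because the sheet is invariant under dilations that change shape and preserve area.

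In outline, we replace each field by a stationary one, cut off its low frequencies, and obtain a limit for the truncated field by subadditivity. These limits are monotone in the cutoff. It remains to show that the discarded frequencies cost little.

The first estimate in (1.1) is due to Shao and Wang (1995) and Talagrand (1995). For the Brownian sheet the upper bound is due to Lifshits and Tsirelson (1986) and Bass (1988), and the lower bound to Talagrand (1994); see also Temlyakov (1995). Belinsky and Linde (2002) treated fractional sheets. For one-parameter fractional Brownian motion the constant was shown to exist by Li and Linde (1998) and Shao (2003). Related subadditivity arguments appear in de Acosta (1983) and Lifshits and Simon (2005), and Li and Shao (2001) give a survey. We borrow two further ideas. The Gaussian correlation inequality yields a cost per unit length for stationary processes, as in Feldheim, Feldheim and Mukherjee (2021). It also allows one to discard dependent perturbations of lower order, as in Li (1999).

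Section 2 defines the fields and collects the Gaussian tools. Section 3 introduces the cost per unit volume. Section 4 treats Lévy's field, which shows the method in its simplest form, and Section 5 treats the sheet. Section 6 gives consequences, and Section 7 lists what remains open. Some proofs are placed in the Appendix.

## 2. The fields and the cost of confining them

### 2.1. Spectral representations

Fix $H\in(0,1)$. Let $M$ be a complex Gaussian random measure with Hermitian symmetry and control measure $\mu$. We consider two cases.

- *Lévy's field* on $\mathbb R^N$:
$$X(t)=\int(e^{it\cdot\xi}-1)\,M(d\xi),\qquad \mu(d\xi)=c\,|\xi|^{-N-2H}d\xi,$$
with $c$ chosen so that $EX(t)^2=|t|^{2H}$. Here we put $A_*=\{|\xi|>1\}$.

- *The sheet* on $\mathbb R^2$:
$$W(t)=\int(e^{it_1\xi_1}-1)(e^{it_2\xi_2}-1)\,M(d\xi),\qquad \mu(d\xi)=c\,|\xi_1\xi_2|^{-1-2H}d\xi,$$
with $c$ chosen so that $EW(t)^2=|t_1t_2|^{2H}$. Here we put $A_*=\{|\xi_1|>1,\ |\xi_2|>1\}$.

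In either case, for a symmetric Borel set $A$ contained in a dilate of $A_*$, let
$$Y_A(t)=\int_A e^{it\cdot\xi}\,M(d\xi),\qquad Y=Y_{A_*}.$$
These fields are real and stationary, and disjoint sets give independent fields. They satisfy $E(Y_A(s)-Y_A(t))^2\le C|s-t|^{2H}$, and we always use continuous versions.

### 2.2. Three rules for costs

For a continuous centered Gaussian field $Z$ and a bounded set $T$, write $\|Z\|_T=\sup_{t\in T}|Z(t)|$ and define the *cost*
$$\varphi(Z,T,\varepsilon)=-\log P[\|Z\|_T\le\varepsilon].$$
It is finite, because $0$ lies in the support of a centered Gaussian measure on a separable Banach space.

We use two inequalities for a centered Gaussian vector $G$ and symmetric convex sets $K,K'$:

- Anderson (1955): $P[G+x\in K]\le P[G\in K]$ for every $x$.
- Royen (2014), see also Latała and Matlak (2017): $P[G\in K\cap K']\ge P[G\in K]\,P[G\in K']$.

**Lemma 2.1.** *For jointly centered Gaussian continuous fields the following hold.*

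(a) *If $T\subset T_1\cup\dots\cup T_n$, then $\varphi(Z,T,\varepsilon)\le\sum_i\varphi(Z,T_i,\varepsilon)$.*

(b) *If $Z=\sum_iZ_i$ is a finite or countable sum converging in $L^2$ at each point, and $\sum_i\varepsilon_i\le\varepsilon$, then $\varphi(Z,T,\varepsilon)\le\sum_i\varphi(Z_i,T,\varepsilon_i)$.*

(c) *If $Z'$ is independent of $Z$, then $\varphi(Z,T,\varepsilon)\le\varphi(Z+Z',T,\varepsilon)$.*

*Proof.* Each event $\{\|Z\|_T\le\varepsilon\}$ is a decreasing limit of finite-dimensional symmetric convex events. Both inequalities therefore apply to such events, and Royen's extends to countable intersections. This gives (a) and (c). For (b), note in addition that $\|Z\|_T\le\sum_i\|Z_i\|_T$ almost surely. $\square$

Rule (b) does not require independence. Rule (c) shows that enlarging the spectral measure of a stationary field increases its cost.

### 2.3. Analytic fields are cheap

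**Lemma 2.2.** *Let $Z(t)=\sum_\alpha\gamma_\alpha t^\alpha/\alpha!$, the sum running over multi-indices, where the $\gamma_\alpha$ are jointly centered Gaussian with bounded variances. For every bounded $T$ and every $\theta>0$ there is $C$ such that*
$$\varphi(Z,T,v)\le Cv^{-\theta}\qquad\text{for all }v>0.$$

*Proof.* Let $T\subset[-r,r]^N$. Apply rule (b) with $\varepsilon_\alpha=c\,v\,r^{|\alpha|}/\sqrt{\alpha!}$, where $c$ makes these numbers sum to $v$. The term indexed by $\alpha$ meets its bound if $|\gamma_\alpha|\le cv\sqrt{\alpha!}$. A standard normal variable $g$ satisfies $-\log P[|g|\le x]\le C_\theta x^{-\theta}$ for all $x>0$. Finally, $\sum_\alpha(\alpha!)^{-\theta/2}<\infty$. $\square$

Expanding $e^{it\cdot\xi}$ shows that the lemma applies to $Y_E$ when $E\subset[-1,1]^N$. A *box* will mean a product of compact intervals of positive length. Covering a box $R$ with sides $r_1,\dots,r_N$ by unit cubes, we obtain from stationarity and rule (a)
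$$\varphi(Y_E,R,v)\le C_{E,\theta}\,v^{-\theta}\prod_i(r_i+1).\tag{2.1}$$

## 3. Cost per unit volume

### 3.1. Subadditivity in space

**Definition.** The *cost per unit volume* of the frequency set $A$ at width $v$ is
$$\Psi(A,v)=\inf_R\frac{\varphi(Y_A,R,v)}{|R|},$$
where $R$ ranges over boxes and $|R|$ is the volume of $R$.

**Proposition 3.1.** *The function $\Psi$ is finite and has the following properties.*

(1) *$\varphi(Y_A,R,v)/|R|\to\Psi(A,v)$ as the shortest side of $R$ tends to infinity.*

(2) *If $A\subset A'$, then $\Psi(A,v)\le\Psi(A',v)$.*

(3) *If $A$ and $A'$ are disjoint, then $\Psi(A\cup A',v+v')\le\Psi(A,v)+\Psi(A',v')$.*

*Proof.* Fix a box $R_0$ with sides $\rho_i$. A box $R$ with sides $r_i$ is covered by $\prod_i\lceil r_i/\rho_i\rceil$ translates of $R_0$. By rule (a), the upper limit in (1) is at most $\varphi(Y_A,R_0,v)/|R_0|$. Taking the infimum over $R_0$ proves (1). Parts (2) and (3) follow from (1) with rules (c) and (b), respectively. $\square$

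### 3.2. Reduction to stationary fields on boxes

**Proposition 3.2.** *Let $\Lambda(\varepsilon)=\varepsilon^{-Q}\log^b(1/\varepsilon)$ with $Q>0$ and $b\ge0$. Let $Z$ and $V$ be jointly centered Gaussian continuous fields, and let $0\le\kappa<\infty$. Suppose that for every box $R$, as $\varepsilon\downarrow0$,*
$$\varphi(Z,R,\varepsilon)/\Lambda(\varepsilon)\to\kappa|R|,\qquad \varphi(V,R,\varepsilon)/\Lambda(\varepsilon)\to0.$$
*Then $\varphi(Z+V,T,\varepsilon)/\Lambda(\varepsilon)\to\kappa|T|$ for every bounded Jordan measurable set $T$.*

*Proof.* For $0<\delta<1$, rule (b) gives
$$\varphi(Z,R,(1+\delta)\varepsilon)-\varphi(V,R,\delta\varepsilon)\le\varphi(Z+V,R,\varepsilon)\le\varphi(Z,R,(1-\delta)\varepsilon)+\varphi(V,R,\delta\varepsilon).$$
Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$ proves the claim for boxes.

A Jordan measurable $T$ is covered by finitely many boxes of total volume arbitrarily close to $|T|$. By rule (a), the upper limit for $T$ is at most $\kappa|T|$. For the lower limit, take a box $R\supset T$ and use
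$$\varphi(Z+V,T,\varepsilon)\ge\varphi(Z+V,R,\varepsilon)-\varphi(Z+V,R\setminus T,\varepsilon),$$
together with the upper limit for $R\setminus T$. $\square$

## 4. The constant for Lévy's fractional Brownian motion

In this section $\mu$ is the isotropic measure and $Q=N/H$. The field $Y_{aA}$ has the law of $a^{-H}Y_A(a\,\cdot)$, so
$$\varphi(Y_{aA},R,\varepsilon)=\varphi(Y_A,aR,a^H\varepsilon),\qquad \Psi(aA,\varepsilon)=a^N\Psi(A,a^H\varepsilon).\tag{4.1}$$
Put $\psi(v)=v^Q\Psi(A_*,v)$. Since $aA_*\subset A_*$ for $a\ge1$, (4.1) and Proposition 3.1(2) show that $\psi(v)$ increases as $v$ decreases. Define
$$\kappa_{N,H}=\lim_{v\downarrow0}\psi(v).$$

**Theorem 4.1.** *For every $N\ge1$ and $H\in(0,1)$ we have $0<\kappa_{N,H}<\infty$, and for every bounded Jordan measurable $T\subset\mathbb R^N$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^{N/H}\log P[\|X\|_T\le\varepsilon]=-\kappa_{N,H}\,|T|.$$

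*Proof.* Write $\kappa=\kappa_{N,H}$ and fix a box $R$. By the definition of $\Psi$,
$$\varepsilon^Q\varphi(Y,R,\varepsilon)\ge|R|\,\psi(\varepsilon)\to\kappa|R|.\tag{4.2}$$

For the upper bound, fix $v,\delta\in(0,1)$. For $\varepsilon<v$ set $a=(v/\varepsilon)^{1/H}$. By (4.1) and Proposition 3.1(1),
$$\varepsilon^Q\varphi(Y_{aA_*},R,\varepsilon)=\varepsilon^Q\varphi(Y,aR,v)\to|R|\,\psi(v).$$

Let $E=\{1/2<|\xi|\le1\}$. The remaining frequencies $A_*\setminus aA_*$ are covered by the disjoint shells $a2^{-m}E$ with $m\ge0$ and $a2^{-m}>1$. Allow the $m$th shell the width $\delta\varepsilon2^{-m-1}$. By (4.1) and (2.1) with $\theta=1/4$, its cost is
$$\varphi\big(Y_E,\ a2^{-m}R,\ \delta v2^{-m(1+H)-1}\big)\le C(a2^{-m})^N(\delta v)^{-1/4}2^{m/2}.$$
These bounds sum to at most $Ca^N(\delta v)^{-1/4}$, with $C$ depending only on $N$, $H$ and $R$. The total width used is at most $(1+\delta)\varepsilon$. Rules (b) and (c) therefore give
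$$\limsup_{\varepsilon\downarrow0}\varepsilon^Q\varphi(Y,R,\varepsilon)\le(1+\delta)^Q\big(|R|\,\psi(v)+C\delta^{-1/4}v^{Q-1/4}\big).$$
The right side is finite, so $\kappa<\infty$ by (4.2). Letting $v\downarrow0$ and then $\delta\downarrow0$ shows that $\varepsilon^Q\varphi(Y,R,\varepsilon)\to\kappa|R|$.

Next,
$$X(t)-Y(t)=-Y(0)+\int_{|\xi|\le1}(e^{it\cdot\xi}-1)\,M(d\xi).$$
This field has the form required in Lemma 2.2, because $\int_{|\xi|\le1}|\xi|^2\,d\mu<\infty$. Its cost is thus $o(\varepsilon^{-Q})$, and Proposition 3.2 gives the limit for $X$.

Finally, $\mu$ dominates a positive multiple of Lebesgue measure on $\{1<|\xi_i|\le2\text{ for all }i\}\subset A_*$. The stationary field with this smaller spectral measure takes independent, identically distributed, nondegenerate values on $\pi\mathbb Z^N$. Rule (c) gives $\Psi(A_*,v)>0$, and hence $\kappa>0$. $\square$

## 5. The constant for the planar sheet

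### 5.1. Hyperbolic staircases

From now on $\mu$ is the product measure. For $p,q>0$ let $D_{p,q}(x_1,x_2)=(px_1,qx_2)$. The field $Y_{D_{p,q}A}$ has the law of $(pq)^{-H}Y_A(D_{p,q}\,\cdot)$. Hence
$$\varphi(Y_{D_{p,q}A},R,\varepsilon)=\varphi\big(Y_A,D_{p,q}R,(pq)^H\varepsilon\big),\qquad \Psi(D_{p,q}A,\varepsilon)=pq\,\Psi\big(A,(pq)^H\varepsilon\big).\tag{5.1}$$
In particular, dilations with $pq=1$ leave $\Psi$ unchanged.

For an integer $L\ge1$ and $a>0$, define the staircase
$$S_L(a)=\bigcup_{j=1}^L\big\{2^{j-1}<|\xi_1|\le2^j,\ |\xi_2|>a2^{-j}\big\},\qquad S_L=S_L(1).$$
It consists of $L$ dyadic columns, cut off near the hyperbola $|\xi_1\xi_2|=a$. Note that $S_L(a)=D_{1,a}S_L$.

### 5.2. Subadditivity in shape

**Lemma 5.1** ("Cost per shape"). *For each $v>0$ the limit*
$$b(v)=\lim_{L\to\infty}\frac{\Psi(S_L,Lv)}{L}=\inf_{L\ge1}\frac{\Psi(S_L,Lv)}{L}$$
*exists and is finite. The function $v^{1/H}b(v)$ is nonincreasing.*

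*Proof.* The set $S_{L+L'}$ is the disjoint union of $S_L$ and $D_{2^L,2^{-L}}S_{L'}$. By Proposition 3.1(3) and (5.1),
$$\Psi\big(S_{L+L'},(L+L')v\big)\le\Psi(S_L,Lv)+\Psi(S_{L'},L'v).$$
Fekete's lemma gives the first assertion. If $v'<v$ and $a=(v/v')^{1/H}$, then $S_L(a)\subset S_L$, so
$$\Psi(S_L,Lv')\ge\Psi(S_L(a),Lv')=a\,\Psi(S_L,Lv).$$
Dividing by $L$ and passing to the limit gives the second. $\square$

The cutoff $a$ ranges over all positive reals. This is what excludes oscillation that is periodic in $\log\varepsilon$. Define
$$K_H=\lim_{v\downarrow0}v^{1/H}b(v)=\sup_{v>0}\ \inf_{L\ge1}\ \inf_R\ \frac{v^{1/H}\,\varphi(Y_{S_L},R,Lv)}{L\,|R|},\qquad \kappa_H=\frac{K_H}{(H\log2)^{1+1/H}}.\tag{5.2}$$

### 5.3. The limit for the stationary sheet

Let
$$\Lambda_0(\varepsilon)=\varepsilon^{-1/H}\big(H^{-1}\log_2(1/\varepsilon)\big)^{1+1/H}.$$

**Proposition 5.1.** *The number $K_H$ is finite, and $\varphi(Y,R,\varepsilon)/\Lambda_0(\varepsilon)\to K_H|R|$ for every box $R$.*

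*Proof.* Fix $v,\delta\in(0,1)$ and an integer $\ell\ge1$. Given a small $\varepsilon$, let $L$ be the largest multiple of $\ell$ with $2^L\le\varepsilon^{-1/H}$, and put $a=(Lv/\varepsilon)^{1/H}$. As $\varepsilon\downarrow0$,
$$a^H\varepsilon=Lv,\qquad a2^{-L}\ge(Lv)^{1/H}\to\infty,\qquad aL\sim v^{1/H}\Lambda_0(\varepsilon).\tag{5.3}$$
In particular, $S_L(a)\subset A_*$ for small $\varepsilon$.

*Lower bound.* Both $\Psi$ and $b$ are infima. Therefore
$$\varphi(Y,R,\varepsilon)\ge|R|\,\Psi(S_L(a),\varepsilon)=|R|\,a\,\Psi(S_L,Lv)\ge|R|\,aL\,b(v).$$
Using (5.3) and then letting $v\downarrow0$, we get
$$\liminf_{\varepsilon\downarrow0}\varphi(Y,R,\varepsilon)/\Lambda_0(\varepsilon)\ge K_H|R|.\tag{5.4}$$

*Upper bound.* Split $A_*$ into the staircase $S_L(a)$ and the two sets
$$A_{\rm low}=\bigcup_{j=1}^L\big\{2^{j-1}<|\xi_1|\le2^j,\ 1<|\xi_2|\le a2^{-j}\big\},\qquad A_{\rm high}=\big\{|\xi_1|>2^L,\ |\xi_2|>1\big\}.$$
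We allow these three parts the widths $\varepsilon$, $\delta\varepsilon$ and $\delta\varepsilon$.

(i) *The staircase.* It is the disjoint union of the sets $D_{2^{i\ell},\,a2^{-i\ell}}S_\ell$ for $0\le i<L/\ell$. Allow each the width $\varepsilon\ell/L$. By (5.1) and (5.3), the $i$th set costs
$$\varphi(Y_{S_\ell},R_i,\ell v),\qquad R_i=D_{2^{i\ell},\,a2^{-i\ell}}R,\qquad |R_i|=a|R|.$$
The field $Y_{S_\ell}$ and the width $\ell v$ do not depend on $\varepsilon$. The first side of $R_i$ grows with $i$. By (5.3), the second side tends to infinity as $\varepsilon\downarrow0$, uniformly in $i$.

Proposition 3.1(1) thus gives an $i_0$, independent of $\varepsilon$, such that for small $\varepsilon$ every term with $i\ge i_0$ is at most $a|R|(\Psi(S_\ell,\ell v)+\delta)$. Each of the first $i_0$ terms is $O(a)$, because $R_i$ is covered by $O(a)$ unit squares. Hence
$$\varphi(Y_{S_L(a)},R,\varepsilon)\le aL\,|R|\,\frac{\Psi(S_\ell,\ell v)+\delta}{\ell}+O(a).\tag{5.5}$$

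For the other two parts let $E=\{1/2<|\xi_1|\le1,\ 1/2<|\xi_2|\le1\}$. By (5.1) and (2.1), for $p,q\ge1$ and $\eta>0$,
$$\varphi(Y_{D_{p,q}E},R,\eta)\le C_{R,\theta}\;pq\,\big((pq)^H\eta\big)^{-\theta}.\tag{5.6}$$

(ii) *The low part.* It is covered by the disjoint sets $D_{p,q}E$ with $p=2^j$ and $q=a2^{-j-m}>1$, where $1\le j\le L$ and $m\ge0$. Allow such a set the width $\eta=\delta\varepsilon2^{-m-1}/L$. These widths sum to at most $\delta\varepsilon$. Moreover,
$$pq=a2^{-m},\qquad (pq)^H\eta=\delta v\,2^{-m(1+H)-1}.$$
Rules (b) and (c), with $\theta=1/4$ in (5.6), give
$$\varphi(Y_{A_{\rm low}},R,\delta\varepsilon)\le C\,aL\,(\delta v)^{-1/4},\tag{5.7}$$
where $C$ depends only on $H$ and $R$.

(iii) *The high part.* It is the disjoint union of the sets $D_{p,q}E$ with $p=2^{L+j}$ and $q=2^k$, where $j,k\ge1$. Allow such a set the width
$$\eta=(2^{H/2}-1)^2\,\delta\varepsilon\,2^{-(j+k)H/2}.$$
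These widths sum to $\delta\varepsilon$. The choice of $L$ gives $\varepsilon2^{LH}\ge2^{-\ell H}$, so $(pq)^H\eta\ge c\,2^{(j+k)H/2}$ with $c>0$ independent of $\varepsilon$. Taking $\theta=4/H$ in (5.6) gives
$$\varphi(Y_{A_{\rm high}},R,\delta\varepsilon)\le C'\,2^L\sum_{j,k\ge1}2^{-(j+k)}=O(\varepsilon^{-1/H}).\tag{5.8}$$

Both $a$ and $\varepsilon^{-1/H}$ are $o(\Lambda_0(\varepsilon))$. Adding (5.5), (5.7) and (5.8), and using (5.3), we obtain
$$\limsup_{\varepsilon\downarrow0}\frac{\varphi(Y,R,\varepsilon)}{\Lambda_0(\varepsilon)}\le(1+2\delta)^{1/H}\Big(|R|\,v^{1/H}\,\frac{\Psi(S_\ell,\ell v)+\delta}{\ell}+C\delta^{-1/4}v^{1/H-1/4}\Big).$$
The right side is finite, so $K_H<\infty$ by (5.4). Now let $\ell\to\infty$, then $v\downarrow0$, then $\delta\downarrow0$. The right side tends to $K_H|R|$. $\square$

### 5.4. The limit for the sheet

The sheet differs from $Y$ by terms that are rough in at most one variable. Their cost carries no logarithm.

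**Lemma 5.2.** *For every box $R$, $\varphi(W-Y,R,\varepsilon)=O(\varepsilon^{-1/H})$.*

The proof is in Appendix A.1.

**Theorem 5.1.** *For every $H\in(0,1)$ the constant $\kappa_H$ of (5.2) satisfies $0<\kappa_H<\infty$, and for every bounded Jordan measurable $T\subset\mathbb R^2$,*
$$\lim_{\varepsilon\downarrow0}\frac{\log P[\|W\|_T\le\varepsilon]}{\varepsilon^{-1/H}\log^{1+1/H}(1/\varepsilon)}=-\kappa_H\,|T|.$$
*In particular, the Brownian sheet satisfies*
$$-\log P\Big[\sup_{[0,1]^2}|W|\le\varepsilon\Big]\sim\kappa_{1/2}\,\varepsilon^{-2}\log^3(1/\varepsilon).$$

*Proof.* The limit and its finiteness follow from Proposition 5.1, Lemma 5.2 and Proposition 3.2.

Talagrand (1994) proved that, for $H=1/2$, there is $c>0$ with $\varphi(W,[0,1]^2,\varepsilon)\ge c\,\varepsilon^{-2}\log^3(1/\varepsilon)$ for all small $\varepsilon$. Hence $\kappa_{1/2}>0$. Appendix A.2 deduces from this that $\kappa_H>0$ for all $H$. $\square$

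## 6. Examples and asymptotic consequences

### 6.1. Example 1: Bivariate empirical processes

Let $H=1/2$. The empirical process of a uniform sample from the unit square converges to the pinned sheet $W(t)-t_1t_2W(1,1)$. Its supremum norm has the limiting bivariate Kolmogorov–Smirnov distribution. Two related limits are the Kiefer process $W(t)-t_1W(1,t_2)$ and the Brownian pillow
$$W(t)-t_1W(1,t_2)-t_2W(t_1,1)+t_1t_2W(1,1),$$
which arises in tests of independence.

**Corollary 6.1.** *If $Z$ is any of these three fields, then*
$$-\log P\Big[\sup_{[0,1]^2}|Z|\le\varepsilon\Big]\sim\kappa_{1/2}\,\varepsilon^{-2}\log^3(1/\varepsilon).$$

*Proof.* The difference $Z-W$ is a finite sum of polynomials multiplied by Brownian motions or normal variables. By rule (b), its cost on any box is $O(\varepsilon^{-2})$. Apply Theorem 5.1 and Proposition 3.2. $\square$

### 6.2. Example 2: Chung's law of the iterated logarithm

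Estimates such as (1.1) lead to laws of Chung's type with unspecified constants; see Li and Shao (2001). Theorems 4.1 and 5.1 identify these constants. Write $x(r)=\log\log(1/r)$.

**Theorem 6.1.** *Almost surely,*
$$\liminf_{r\downarrow0}\frac{x(r)^{H/N}}{r^H}\,\|X\|_{[0,r]^N}=\kappa_{N,H}^{H/N},\qquad
\liminf_{r\downarrow0}\frac{x(r)^H}{r^{2H}(\log x(r))^{1+H}}\,\|W\|_{[0,r]^2}=H^{1+H}\kappa_H^H.$$

The proof is in Appendix A.3. For the Brownian sheet the second limit equals $\sqrt{\kappa_{1/2}/8}$.

## 7. Summary and discussion

Small ball constants in the supremum norm exist for Lévy's fractional Brownian motion with any number of parameters, and for the planar fractional Brownian sheet. In both cases the cost is asymptotically proportional to the volume of the domain.

For the sheet, the proof also explains the exponent $1+1/H$ of the logarithm. One factor $L\asymp\log(1/\varepsilon)$ counts the shapes. The factor $L^{1/H}$ arises because each shape receives a band of width of order $\varepsilon/L$. Proposition 5.1 shows that dividing the band equally among long blocks of shapes loses nothing to first order.

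Several questions are not answered here.

- We have not evaluated the constants. We know of no analogue, for $\kappa_{1/2}$ or $\kappa_{2,1/2}$, of the eigenvalue problem that produces $\pi^2/8$.
- Fekete's lemma gives no rate of convergence in Lemma 5.1, so Theorem 5.1 has no error term.
- We do not treat sheets with $d\ge3$ parameters. There the number of shapes has order $\log^{d-1}(1/\varepsilon)$, and dividing the band equally among them is wasteful. See Bilyk, Lacey and Vagharshakyan (2008) for the problem of the correct order.

## Appendix: Proofs

### A.1. Proof of Lemma 5.2

Let $R\subset[-r,r]^2$, and let $B_H$ be one-parameter fractional Brownian motion. There is $C$ such that
$$\varphi(B_H,[-r,r],\varepsilon)\le C\varepsilon^{-1/H}\qquad\text{for all }\varepsilon>0.\tag{A.1}$$
For small $\varepsilon$ this follows from Theorem 4.1 with $N=1$. For large $\varepsilon$ it follows from Markov's inequality, since the supremum has all moments. In between, the cost is bounded.

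Splitting the integral that defines $W$ gives
$$W(t)-Y(t)=-[Y(t_1,0)-Y(0)]-[Y(0,t_2)-Y(0)]-Y(0)+V_1(t)+V_2(t).$$
Here $V_1$ is the part of that integral over $\{|\xi_1|\le1\}$, and $V_2$ is the part over $\{|\xi_1|>1,\ |\xi_2|\le1\}$. By rule (b) we may bound the five terms separately.

Each bracket becomes a multiple of $B_H$ after an independent low-frequency process is added. Rule (c) and (A.1) therefore apply to both brackets. The variable $Y(0)$ has cost $O(\log(1/\varepsilon))$.

Expanding $e^{it_1\xi_1}-1$ gives
$$V_1(t)=\sum_{m\ge1}\frac{t_1^m}{m!}\,U_m(t_2),\qquad U_m(t_2)=\int_{|\xi_1|\le1}(i\xi_1)^m(e^{it_2\xi_2}-1)\,M(d\xi).$$
The process $U_m$ has the law of $\sigma_mB_H$, where $\sigma_m^2$ is a fixed multiple of $\int_{-1}^1|x|^{2m-1-2H}dx$. Thus $\sigma_m\le\sigma_1<\infty$. Allowing the $m$th term the width $\varepsilon2^{-m}$, we get
$$\varphi(V_1,R,\varepsilon)\le C\sum_{m\ge1}\Big(\frac{\varepsilon\,m!}{(2r)^m\sigma_1}\Big)^{-1/H}=O(\varepsilon^{-1/H}).$$

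Finally, $V_2$ is an independent summand of the integral over $\{|\xi_2|\le1\}$. That integral has the law of $V_1$ with the coordinates exchanged, so rule (c) completes the proof. $\square$

### A.2. Proof of positivity in Theorem 5.1

We indicate the Hurst index by a superscript. Since $K_{1/2}>0$, there is $v>0$ with $\beta=b^{(1/2)}(v)>0$.

For $a>1$, the staircase $S_L(a)$ is the disjoint union of $L$ area-preserving dilates of $S_1(a)$. Proposition 3.1(3) and (5.1) give
$$\Psi^{(1/2)}\big(S_L(a),Lv/2\big)\le La\,\Psi^{(1/2)}\big(S_1,\sqrt a\,v/2\big)\le La\,\varphi\big(Y^{(1/2)}_{S_1},[0,1]^2,\sqrt a\,v/2\big).$$
By Markov's inequality with the fourth moment, the last cost is $O(a^{-2})$ as $a\to\infty$. Fix $a$ so large that the right side is at most $L\beta/2$ for all $L$.

Put $F_L=S_L\setminus S_L(a)$. Since $\Psi^{(1/2)}(S_L,Lv)\ge L\beta$, Proposition 3.1(3) yields
$$\Psi^{(1/2)}(F_L,Lv/2)\ge L\beta/2.$$

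On $F_L$ we have $1/2<|\xi_1\xi_2|\le a$. Hence $\mu^{(H)}\ge c^2\mu^{(1/2)}$ on $F_L$, with $c>0$ independent of $L$. It follows that $Y^{(H)}_{S_L}$ has the law of $c\,Y^{(1/2)}_{F_L}$ plus an independent field. By rule (c),
$$\Psi^{(H)}(S_L,cLv/2)\ge L\beta/2\qquad\text{for all }L.$$
Thus $b^{(H)}(cv/2)\ge\beta/2$, and $K_H>0$. $\square$

### A.3. Proof of Theorem 6.1

We use the frequency-splitting argument of Monrad and Rootzén (1995). Let $Z$ be either field, and let $m(r)$ be its supremum norm on the cube $[0,r]^N$, with $N=2$ for the sheet. Define $\gamma$, $Q$ and $e(r)$ as follows.

- For $X$: $\gamma=H$, $Q=N/H$ and $e(r)=(\kappa_{N,H}/x(r))^{H/N}$.
- For $W$: $\gamma=2H$, $Q=1/H$ and $e(r)=(\kappa_H/x(r))^H(H\log x(r))^{1+H}$.

We must show that $\liminf_{r\downarrow0}m(r)/(r^\gamma e(r))=1$. The variable $m(r)$ has the law of $r^\gamma m(1)$. Theorems 4.1 and 5.1 therefore give, for each $\lambda>0$,
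$$-\log P[m(r)\le\lambda r^\gamma e(r)]\sim\lambda^{-Q}x(r)\qquad(r\downarrow0).\tag{A.2}$$

*Lower bound.* Take $\lambda,q\in(0,1)$ and $r_n=q^n$. By (A.2), the probabilities of the events $\{m(r_n)\le\lambda r_n^\gamma e(r_n)\}$ are summable. The function $m$ is monotone and $e$ is slowly varying. Hence the lower limit is almost surely at least $\lambda q^\gamma$. Let $\lambda,q\uparrow1$.

*Upper bound.* Take $\lambda>1$, and choose $\eta>0$ with $(1+\eta)\lambda^{-Q}<1$. Put
$$r_n=\exp(-n^{1+\eta}),\qquad \rho_n=(r_nr_{n+1})^{-1/2}.$$
Let $|\xi|_*$ denote $|\xi|$ for $X$ and $|\xi_1|$ for $W$. Let $Z_n$ be the part of the integral defining $Z$ over $\{\rho_{n-1}<|\xi|_*\le\rho_n\}$. The fields $Z_n$ are independent. By rule (c) and (A.2),
$$P\big[\|Z_n\|_{[0,r_n]^N}\le\lambda r_n^\gamma e(r_n)\big]\ge n^{-(1+\eta)\lambda^{-Q}+o(1)}.$$
These probabilities have an infinite sum, so almost surely the events occur infinitely often.

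It remains to bound $G_n=r_n^{-\gamma}(Z-Z_n)(r_n\,\cdot)$ on the unit cube. By scaling, $G_n$ has the law of the integral defining $Z$ taken over a subset of
$$\{|\xi|_*\le q_n\}\cup\{|\xi|_*>1/q_n\},\qquad q_n=\exp(-n^\eta/2).$$
Its variance on the unit cube is at most $\sigma_n^2=C(q_n^{2-2H}+q_n^{2H})$. Its increments have variance at most $C|s-t|^{2H}$, uniformly in $n$, and $G_n(0)=0$. Dudley's entropy bound gives, for large $n$,
$$E\|G_n\|_{[0,1]^N}\le C\sigma_n\sqrt{\log(1/\sigma_n)}\le C\sigma_n^{1/2}.$$
Since $\sum_n\sigma_n^{1/4}<\infty$, Markov's inequality and the Borel–Cantelli lemma show that almost surely $\|G_n\|_{[0,1]^N}\le\sigma_n^{1/4}=o(e(r_n))$ for all large $n$. The lower limit is therefore at most $\lambda$. Let $\lambda\downarrow1$. $\square$
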